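# Generalized TV Priors Produce Tikhonov Splines: A Central Limit Theorem for Shift-Invariant Regularization Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bayesian reading of generalized total-variation (gTV) regularization. On a grid, the gTV criterion defines a posterior distribution whose mode is the usual sparse reconstruction. We prove that, as the grid is refined, the mean of this same posterior approaches a Tikhonov spline, which is linear in the data and has no sparse innovation. This holds in every dimension and for multichannel shift-invariant operators of any order, local or not. The result rests on a quantitative central limit theorem for $\ell_1$-type measures on shift-invariant subspaces, over any finite abelian group. Its only hypothesis on the subspace is that no channel is nearly redundant, and this hypothesis cannot be dropped. The proof replaces elliptic homogenization by polynomial approximation and concentration of measure.

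## I. Introduction

A linear inverse problem asks for a signal $f$ given $M$ noisy values $z\approx \mathrm H\{f\}$. Two standard reconstructions are the minimizers of

$$\tfrac12\|z-\mathrm H\{f\}\|^2+\lambda\|\mathrm Lf\|_{L_2}^2 \tag{1}$$

and

$$\tfrac12\|z-\mathrm H\{f\}\|^2+\lambda\|\mathrm Lf\|_{\mathcal M}, \tag{2}$$

where $\mathrm L$ is a shift-invariant operator. Building on [2], Gupta, Fageot, and Unser [1] showed that these minimizers are of different kinds. The Tikhonov criterion (1) selects a smooth spline in a fixed subspace. The gTV criterion (2) has solutions with a few adaptive knots. Their experiments pair (1) with Gaussian signals and (2) with signals driven by impulsive noise.

The first pairing has an exact Bayesian meaning, so it is natural to ask which statistical model (2) encodes. Lassas and Siltanen [3] found that, for the derivative in one dimension, grid refinement turns the TV prior into a Gaussian one. In that case the samples of $\mathrm Lf$ are essentially independent. The operators used in imaging, such as gradients, Hessians, and filter banks, have several channels. The samples of $\mathrm Lf$ then obey a number of linear constraints proportional to the size of the grid, and the classical central limit theorem does not apply.

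In this paper, we show that shift invariance is enough to force a Gaussian limit. Our contributions are the following.

- We prove a central limit theorem for gTV priors, with a rate that is uniform over operators and dimensions (Theorem 1).
- We prove a representer theorem for the limits of the posterior mean. They are Tikhonov splines, even when $\lambda$ is held fixed, in which case the prior itself has no limit (Theorem 2).
- Under a mild condition on the frequency response, we identify the limiting penalty as $\|A^{1/2}\mathrm Lf\|_{L_2}^2$ for a constant matrix $A$ (Theorem 3).

Section II sets up the problem and Section III states the results. Section IV compares the mode with the mean. The proofs are in the appendices.

### A. Related Work

The one-dimensional result of [3] motivated the wavelet-based priors of [4], which are not shift-invariant. In higher dimensions, priors built on the gradient are studied as random surfaces. Naddaf and Spencer [6] obtained their Gaussian limit for uniformly convex potentials from the Helffer–Sjöstrand representation [5]. Mixture representations reach other potentials [7], [8], [10]. A non-Gaussian model built on the scalar Laplacian is treated in [11].

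The closest result is that of Armstrong and Wu [9]. They prove the Gaussian limit of the continuous solid-on-solid model, which is the anisotropic TV prior on $\mathbb Z^d$. Their proof is qualitative and uses the nearest-neighbor structure through percolation and homogenization. These tools are unavailable for a general operator.

In convex geometry, Klartag's theorem [12] shows that most marginals of a log-concave measure are nearly Gaussian. It says nothing about prescribed directions, such as those fixed by a measurement operator.

Our proof borrows several ingredients. The mixture representation is that of [8], [9], and its use to bound covariances on subspaces follows Barthe and Klartag [13]. We also use the representation of [5], the Poincaré inequality of [14], and Stein's method in the manner of [15]. Trading an exponential cost in the degree of a polynomial against small influences is an idea from Boolean analysis [16].

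## II. Formulation

### A. Search Space

Signals are real functions on the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. For odd $N$, let $\mathcal X_N$ be the space of real trigonometric polynomials with frequencies $|k|_\infty<N/2$. Such a polynomial is determined by its $n=N^d$ samples $f(x/N)$, where $x\in\Gamma=(\mathbb Z/N\mathbb Z)^d$.

### B. Regularization Operator

The operator $\mathrm L$ is real and shift-invariant, with $r$ channels and frequency response $\widehat{\mathrm L}(k)\in\mathbb C^r$. Its discretization $\mathrm L_N$ is a real shift-invariant operator on $\mathcal X_N$ with response $\widehat{\mathrm L}_N(k)$. We write $\Pi_N(k)$ for the orthogonal projector of $\mathbb C^r$ onto the span of $\widehat{\mathrm L}_N(k)$.

### C. Regularization Norm

The channels are combined by a norm on $\mathbb R^r$ of the form

$$V(y)=\sum_i|B_iy|, \tag{3}$$

with finitely many matrices $B_i$ and the Euclidean norm $|\cdot|$. This includes the isotropic, anisotropic, and group norms. The discrete gTV is

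$$R_N(f)=\frac1n\sum_{x\in\Gamma}V\big(\mathrm L_Nf(x/N)\big).$$

### D. Measurement Operator and Posterior

The measurements are $\mathrm H\{f\}=(\langle h_1,f\rangle,\dots,\langle h_M,f\rangle)$. For $\lambda_N>0$, the posterior on $\mathcal X_N$ has density proportional to

$$\exp\big(-\tfrac12\|z-\mathrm H\{f\}\|^2-\lambda_NR_N(f)\big). \tag{4}$$

Its modes minimize the discretization of (2). Its mean, denoted by $\bar f_N$, is the minimum-mean-square-error estimator.

### E. Law of the Innovation

More generally, let $\Gamma$ be any finite abelian group of order $n\ge3$, with characters $\chi_k$. Set $\hat\theta(k)=n^{-1/2}\sum_x\theta_x\overline{\chi_k(x)}$. For a subspace $E\subset(\mathbb R^r)^\Gamma$, let $\mu_E$ be the probability measure on $E$ with density proportional to $e^{-W}$, where

$$W(\xi)=\sum_{x\in\Gamma}V(\xi_x).$$

Let $P$ be the orthogonal projector onto $E$, with $r\times r$ diagonal blocks $P_{xx}$. If $E$ is shift-invariant, then $P$ acts at frequency $k$ as a projector $\Pi(k)$, and $P_{xx}=n^{-1}\sum_k\Pi(k)$.

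Under the prior in (4), the samples of $(\lambda_N/n)\mathrm L_Nf$ have law $\mu_E$, where $E$ is the sampled range of $\mathrm L_N$.

## III. Theoretical Results

### A. Central Limit Theorem for gTV Priors

**Theorem 1.** *Let $\rho,\varepsilon>0$ and let $V$ be as in (3). There are $c,C>0$, depending only on $V,\rho,\varepsilon$, with the following property. Let $E\subset(\mathbb R^r)^\Gamma$ be any shift-invariant subspace with $P_{xx}\succeq\rho I$, and let $\xi\sim\mu_E$. Then $cP\preceq\operatorname{Cov}\xi\preceq CP$. Moreover, for every unit vector $\theta\in E$ such that*

$$\sum_k|\hat\theta(k)|\le n^{1/2-\varepsilon}, \tag{5}$$

*the variable $X=\langle\theta,\xi\rangle$ satisfies*

$$d_{\rm TV}\big(X,\mathcal N(0,\operatorname{Var}X)\big)\le C\exp\big(-c(\log n)^{1/4}\big).$$

Condition (5) holds whenever $\theta$ involves at most $n^{1-2\varepsilon}$ frequencies, wherever they lie.

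### B. Inverse Problem with a gTV Prior

**Assumption 1.** There are $\alpha,c_0,\rho>0$ and a finite set $Z\subset\mathbb Z^d$ such that the following hold for large $N$.

i) The response $\widehat{\mathrm L}_N$ vanishes on $Z$, and $|\widehat{\mathrm L}_N(k)|\ge c_0(1+|k|)^\alpha$ elsewhere. Also, $\widehat{\mathrm L}_N(k)\to\widehat{\mathrm L}(k)$ for each $k$.

ii) No channel is nearly redundant: $n^{-1}\sum_k\Pi_N(k)\succeq\rho I$.

iii) The $h_m$ are linearly independent real elements of the Sobolev space $H^{-\alpha}(\mathbb T^d)$. The operator $\mathrm H$ is injective on the null space $\mathcal N_{\rm L}$, which is spanned by the frequencies in $Z$.

**Theorem 2.** *Let Assumption 1 hold. Every sequence $N\to\infty$ has a subsequence and weights $a(k)$, both independent of $\mathrm H$, $z$, and $\lambda_N$, such that*

$$c|\widehat{\mathrm L}(k)|^2\le a(k)\le C|\widehat{\mathrm L}(k)|^2$$

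*and the following hold along the subsequence. Put $\gamma_N=\lambda_NN^{-d/2}$.*

*a) If $h\in H^{-\alpha}$ vanishes on $\mathcal N_{\rm L}$, then, under the prior, $\gamma_N\langle h,f\rangle$ converges in law to a centered Gaussian with variance $\sum_{k\notin Z}|\hat h(k)|^2/a(k)$.*

*b) If $\gamma_N\to\gamma\in[0,\infty)$, then $\|\mathrm L_N\bar f_N\|_{L_2}$ is bounded and $\bar f_N$ converges in $L_2$ to*

$$f_2=\arg\min_f\Big(\|z-\mathrm H\{f\}\|^2+\gamma^2\sum_ka(k)|\hat f(k)|^2\Big). \tag{6}$$

*For $\gamma=0$, this denotes the minimizer of $\sum_ka(k)|\hat f(k)|^2$ subject to $\mathrm H\{f\}=z$. In both cases,*

$$f_2=\sum_{m=1}^Mc_m\varphi_m+p,\qquad \hat\varphi_m=\frac{\hat h_m}{a}\,\mathbb 1_{Z^c},\qquad p\in\mathcal N_{\rm L}.$$

A fixed parameter $\lambda_N=\lambda$ corresponds to $\gamma=0$.

### C. Form of the Tikhonov Penalty

**Theorem 3.** *Suppose in addition that, for some $\beta>0$ and each coordinate vector $e_j$,*

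$$\frac1n\sum_k\|\Pi_N(k+e_j)-\Pi_N(k)\|^2=O(N^{-\beta}), \tag{7}$$

*with frequencies taken modulo $N$. Then $a(k)=\widehat{\mathrm L}(k)^*A\,\widehat{\mathrm L}(k)$ for a real positive-semidefinite matrix $A$. The penalty in (6) is therefore $\gamma^2\|A^{1/2}\mathrm Lf\|_{L_2}^2$.*

*The matrix $A$ can be taken to be scalar in two cases:*

- *$r=1$;*
- *$r=d$, with $V(\sigma y)=V(y)$ and $\widehat{\mathrm L}_N(\sigma k)=\sigma\widehat{\mathrm L}_N(k)$ for all signed permutations $\sigma$.*

*In these cases, for any fixed $\lambda>0$, the whole sequence $\bar f_N$ converges to the interpolant that minimizes $\|\mathrm Lf\|_{L_2}$.*

### D. Illustration with Homogeneous Operators

Suppose that $\widehat{\mathrm L}_N(k)=N^\alpha\ell(k/N)$ converges for each $k$. Assume that $\ell$ has linearly independent components and that, on $[-\frac12,\frac12]^d$,

$$\ell(0)=0,\qquad|\ell(\omega)|\ge c|\omega|^\alpha,\qquad|\nabla\ell(\omega)|\le C|\omega|^{\alpha-1}.$$

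The averages in ii) are Riemann sums for the positive-definite matrix $\int\ell\ell^*/|\ell|^2$. The differences in (7) are $O((1+|k|)^{-1})$, except on a fraction $O(1/N)$ of the frequencies. Hence i), ii), and (7) hold. This covers finite-difference and spectral versions of TV of every order, the Frobenius norm of the Hessian, and fractional gradients.

Point samples are admissible when $\alpha>d/2$. For $d=1$ and $\mathrm L=\mathrm D$, which is the example of [1], the mean converges to the piecewise-linear interpolant. For the Hessian in the plane, its limits are splines of an elliptic fourth-order operator, and they have no creases.

## IV. Comparison

### A. Mode and Mean

The knots of a gTV spline move with the data. By contrast, the limiting mean is linear in $z$ and lies in a subspace that is fixed before the data are seen. The innovation of a gTV spline is a sum of Dirac impulses, whereas $\mathrm L_N\bar f_N$ stays bounded in $L_2$. The two representer theorems of [1] thus correspond to the mode and the mean of a single posterior.

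### B. Statistical Model

By Theorem 2a, no choice of $\lambda_N$ makes the gTV prior converge to a process driven by impulsive noise. The success of (2) on such signals comes from taking the mode, and not from a match between the prior and the law of the signal.

### C. Role of the Hypotheses

The exponent $1/2$ in (5) is optimal. For $E=\mathbb R^\Gamma$ and a unit impulse $\theta$, the sum equals $n^{1/2}$ and $X$ has a Laplace law.

The condition on $P_{xx}$ cannot be dropped either. Take $V(y)=|y_1|+|y_2|$ and let $E$ consist of the vectors $\xi_x=(f_x,\,n^{-3/2}\sum_yf_y)$. With $X=n^{-1/2}\sum_xf_x$, we have $W=\sum_x|f_x|+|X|$. The limiting density of this single-frequency statistic is proportional to $e^{-t^2/4-|t|}$.

## V. Conclusion

We have shown that gTV priors become Gaussian under grid refinement for all shift-invariant operators with nonredundant channels, and that their posterior means become Tikhonov splines. We leave two questions open. The first is whether the weights $a(k)$ are independent of the subsequence for the operators of Section III-D. The second is whether the results extend to norms that are not of the form (3), such as the nuclear norm.

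## Appendix A. Preparatory Results

We use four known facts.

**(F1)** [14] A log-concave probability measure on $\mathbb R^D$ satisfies
$$\operatorname{Var}\psi\le C\log(D+1)\,\|\operatorname{Cov}\|\,\mathbb E|\nabla\psi|^2,$$
where $C$ is universal and $\|\cdot\|$ is the operator norm.

**(F2)** [17] A centered log-concave density on $\mathbb R^D$ with identity covariance is bounded above on $\mathbb R^D$ and bounded below on the ball $|y|\le1/9$. Both bounds are positive and depend only on $D$.

**(F3)** [18] Let $W$ be smooth and convex. Then $\mathcal G=-\Delta+\nabla W\cdot\nabla$ is essentially self-adjoint on $C_c^\infty\subset L_2(e^{-W})$, and its Markov semigroup satisfies $|\nabla e^{-t\mathcal G}\psi|\le e^{-t\mathcal G}|\nabla\psi|$.

**(F4)** [19], [15] Let $X$ be centered with variance $\sigma^2>0$. If $\mathbb E[X\Phi(X)]=\mathbb E[\tau\Phi'(X)]$ for all $C^1$ functions $\Phi$ with bounded derivative, then $d_{\rm TV}(X,\mathcal N(0,\sigma^2))\le2\sigma^{-2}\mathbb E|\tau-\sigma^2|$.

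The next two lemmas do not require shift invariance.

**Lemma 4.** *For any subspace $E$, the vector $\xi\sim\mu_E$ can be coupled with weights $w_{x,i}>0$ such that, given $w$, it is a centered Gaussian vector. Each weight is stochastically dominated by a $\chi^2_{r+1}$ variable, and*

$$\operatorname{Var}(\langle\theta,\xi\rangle\mid w)\le C\sum_{x,i}w_{x,i}|\theta_x|^2. \tag{8}$$

*In particular, $\operatorname{Cov}\xi\preceq CP$.*

*Proof.* Apply the identity

$$\sqrt{2\pi}\,e^{-|y|}=\int_0^\infty t^{-1/2}e^{-t/2-|y|^2/(2t)}\,dt$$

to each term of $W$. This gives a joint density proportional to

$$e^{-Q_w(\xi)/2}\prod_{x,i}w_{x,i}^{-1/2}e^{-w_{x,i}/2},\qquad Q_w(\xi)=\sum_{x,i}\frac{|B_i\xi_x|^2}{w_{x,i}}. \tag{9}$$

The conditional variance equals $\sup_{v\in E}\langle\theta,v\rangle^2/Q_w(v)$. Since $|v_x|\le C\sum_i|B_iv_x|$, the Cauchy–Schwarz inequality gives (8).

Now fix all the weights but one, $t=w_{x,i}$. Simultaneous diagonalization gives $\det(Q_w|_E)=\prod_j(a_j+b_j/t)$, where $a_j,b_j\ge0$ and at most $r$ of the $b_j$ are nonzero. Thus $t^r\det(Q_w|_E)$ is nondecreasing in $t$. After $\xi$ is integrated out, the conditional density of $t$ is $t^{(r-1)/2}e^{-t/2}$ times a nonincreasing function. This proves the domination. ∎

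*Smoothing.* In the rest of this appendix and in Appendices B and D, we replace $V$ by its convolution with an even, nonnegative, compactly supported mollifier. The new $V$ is smooth, even, and convex. It has the same Lipschitz constant and a bounded Hessian. For each $E$, we take the mollifier so narrow that $\mu_E$ moves by at most $1/n$ in total variation and its covariance by at most $1/n$ in norm. No constant below depends on its width.

We write $\|\psi\|_{H^1}^2=\mathbb E|\psi|^2+\mathbb E|\nabla\psi|^2$, where the gradient is taken in $E$.

**Lemma 5.** *Suppose that $P_{xx}\succeq\rho I$ for all $x$. Let $\psi\in H^1(\mu_E)$ be real, let $y\in\mathbb R^r$, and let $U:\mathbb R^r\to\mathbb R$ be smooth and bounded with bounded gradient. Then*

$$\big|\mathbb E[\partial_jU(\xi_x)\psi^2]\big|\le C\|U(\xi_x)\psi\|_2\|\psi\|_{H^1}, \tag{10}$$

$$\mathbb E[\Delta V(\xi_x+y)\psi^2]\le C\|\psi\|_{H^1}^2. \tag{11}$$

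*Moreover, for the smoothed and for the original $V$,*

$$\mathbb E[V(\xi_x+y)-V(\xi_x)]\le C|y|^2,\qquad\operatorname{Cov}\xi\succeq cP. \tag{12}$$

*Proof.* By density, we may take $\psi\in C_c^\infty$. Put $t=\max_x\mathbb E[\Delta V(\xi_x)\psi^2]$. For $v\in E$, let $S_v=\partial_vW$. Integration by parts gives

$$\|S_v\psi\|_2^2=\mathbb E[\psi^2\partial_v^2W]+2\,\mathbb E[S_v\psi\,\partial_v\psi].$$

By convexity, $\partial_v^2W\le\sum_x\Delta V(\xi_x)|v_x|^2$. Hence

$$\|S_v\psi\|_2^2\le|v|^2\big(2t+4\|\nabla\psi\|_2^2\big). \tag{13}$$

Choose $v=P(\delta_x\otimes P_{xx}^{-1}e_j)$, so that $v_x=e_j$ and $|v|^2\le1/\rho$. A second integration by parts gives

$$\big|\mathbb E[\partial_jU(\xi_x)\psi^2]\big|=\big|\mathbb E[U(\xi_x)\psi\,(S_v\psi-2\partial_v\psi)]\big|\le C\|U(\xi_x)\psi\|_2\big(\sqrt t+\|\nabla\psi\|_2\big).$$

Take $U=\partial_jV$, sum over $j$, and maximize over $x$. We obtain $t\le C\|\psi\|_2(\sqrt t+\|\nabla\psi\|_2)$, and so $t\le C\|\psi\|_{H^1}^2$. This proves (10). The choice $U=\partial_jV(\cdot+y)$ then gives (11).

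The first bound in (12) follows from Taylor's formula, from (11) with $\psi=1$, and from $\mathbb E\nabla V(\xi_x)=0$, which holds by evenness. For a unit vector $\theta\in E$, we have $\mathbb E[\langle\theta,\xi\rangle S_\theta]=1$, while $\|S_\theta\|_2\le C$ by (13). This gives the second bound. Both bounds persist as the width of the mollifier tends to zero. ∎

## Appendix B. Proof of Theorem 1

Lemmas 4 and 5 give the covariance bounds. For the remaining claim we may assume that $n$ is large. The proof has three steps. We first express the Stein kernel of $X$ through the inverse of an operator with condition number $O(\log n)$. We then approximate this inverse by a polynomial of degree $O((\log n)^{3/4})$. Finally, we show that the approximate kernel is nearly constant.

By (F1) and Lemma 4, $\mu_E$ satisfies a Poincaré inequality with constant $\kappa=C\log n\ge1$. For $q\ge2$, this implies

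$$\|\psi-\mathbb E\psi\|_q\le Cq\sqrt\kappa\,\|\nabla\psi\|_q. \tag{14}$$

To see this, apply the Poincaré inequality to $(\psi-\operatorname{med}\psi)_\pm^{q/2}$, which vanishes with probability at least $1/2$, and use Hölder's inequality.

*The Operator.* Let $\mathcal H=L_2(\mu_E;(\mathbb C^r)^\Gamma)$, whose elements we call fields. Let $\mathcal G$ be the operator of (F3) on $E$, acting on each component. Define

$$J=(I+\mathcal G)^{-1/2},\qquad(Kg)_x=\nabla^2V(\xi_x)g_x,\qquad T=I-J^2+JKJ.$$

The map $J$ is an isometry from $L_2$ onto $H^1$. It fixes deterministic fields and commutes with $P$. With $v=Jg$,

$$\langle g,Tg\rangle_{\mathcal H}=\sum_x\mathbb E\big[|\nabla v_x|^2+v_x^*\nabla^2V(\xi_x)v_x\big]. \tag{15}$$

For $0<\delta<1$, let $V_\delta$ be a further mollification of $V$ at scale $\delta$. Define $K_\delta$ and $T_\delta$ with $\nabla^2V_\delta$ in place of $\nabla^2V$, leaving $\mu_E$ and $J$ unchanged.

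**Lemma 6.** *We have $(c/\kappa)I\preceq T\preceq CI$ and $\|T-T_\delta\|\le C\sqrt\delta$.*

*Proof.* The upper bound follows from (11) and (15).

For the lower bound, we first show that $\mathbb E\nabla^2V(\xi_x)\succeq cI$. The covariance of $\xi_x$ lies between $c\rho I$ and $CI$. By (F2), its density is bounded below on a fixed ball around the origin. The Hessian measure of a norm has positive-definite mass on any such ball. Otherwise the norm would be affine on all chords in some direction, including the chord through the origin. Narrow smoothing preserves this lower bound, which proves the claim.

Now write $v_x=\mathbb Ev_x+v_x'$. The Poincaré inequality gives $\|v'_x\|_{H^1}^2\le2\kappa\|\nabla v_x\|_2^2$. Applying (11) to $v_x'$, we get

$$c|\mathbb Ev_x|^2\le2\,\mathbb E[v_x^*\nabla^2V(\xi_x)v_x]+C\kappa\|\nabla v_x\|_2^2.$$

Each term of (15) is therefore at least $(c/\kappa)\|v_x\|_{H^1}^2$.

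For the last claim, let $U=\partial_i(V-V_\delta)$. This function is bounded, and $|U(y)|$ is at most $\delta$ times an average of translates of $\Delta V$. By (11), $\|U(\xi_x)\psi\|_2^2\le C\delta\|\psi\|_{H^1}^2$. Then (10) gives

$$\big|\mathbb E[\partial_i\partial_j(V-V_\delta)(\xi_x)\psi^2]\big|\le C\sqrt\delta\,\|\psi\|_{H^1}^2.$$

Polarization and summation over $x$ finish the proof. ∎

*Regular Approximation.* Let $q=\log n$. For a bounded Lipschitz field $g$, put

$$[g]=\max_x\|g_x\|_q+\big\|\,\|\nabla g\|_{\rm op}\big\|_q,$$

where $\|\nabla g\|_{\rm op}$ is the operator norm of the differential of $g:E\to(\mathbb C^r)^\Gamma$.

For use in Appendix D, we also introduce the orthogonal projector $\tilde Pg=\mathbb Eg+P(g-\mathbb Eg)$. We write $\eta_n$ for any bound of the form $C\exp(-c(\log n)^{1/4})$.

**Lemma 7.** *Let $Q$ be $P$ or $\tilde P$, and let $\theta$ be a deterministic field in its range. Let $g=(QTQ)^{-1}\theta$, with the inverse taken on that range. Then there is a bounded Lipschitz field $g^\circ$ such that*

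$$\|g-g^\circ\|_{\mathcal H}\le\eta_n|\theta|,\qquad[g^\circ]\le n^{(\varepsilon-1)/2}\sum_k|\hat\theta(k)|.$$

*Proof.* Let $(\tau_x\xi)_y=\xi_{x+y}$. Denote by $\mathcal H_k$ the space of fields

$$g_x(\xi)=n^{-1/2}\chi_k(x)\,u(\tau_x\xi),\qquad u\in L_2(\mu_E;\mathbb C^r). \tag{16}$$

By shift invariance, $J$, $K$, $K_\delta$, and $Q$ preserve $\mathcal H_k$. We bound the action of $J$, $K_\delta$, and $Q$ on a bounded Lipschitz field $v\in\mathcal H_k$.

1. The operator $J=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t}e^{-t\mathcal G}dt$ is an average of the semigroup. Applying (F3) to $\operatorname{Re}\langle b,v\rangle$ for unit vectors $b$ gives $\|\nabla Jv\|_{\rm op}\le J\|\nabla v\|_{\rm op}$. Since $J$ contracts $L_q$, we get $[Jv]\le[v]$.

2. We have $|\nabla^2V_\delta|\le C\delta^{-1}$ and $|\nabla^3V_\delta|\le C\delta^{-2}$. Differentiating the multiplier produces a block-diagonal map, so
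$$\|\nabla K_\delta v\|_{\rm op}\le C\delta^{-1}\|\nabla v\|_{\rm op}+C\delta^{-2}\max_x|v_x|.$$
Also, $\|\max_x|v_x|\|_q\le n^{1/q}\max_x\|v_x\|_q$ and $n^{1/q}=e$. Hence $[K_\delta v]\le C\delta^{-2}[v]$.

3. We have $\|\nabla Qv\|_{\rm op}\le\|\nabla v\|_{\rm op}$. The mean $\mathbb Ev$ has the single frequency $k$, so $|\mathbb E(Qv)_x|\le|\mathbb Ev_x|$. Applying (14) to the components of $(Qv)_x$ gives $[Qv]\le Cq\sqrt\kappa\,[v]$.

Together, these bounds yield

$$[QT_\delta v]\le C\delta^{-2}(\log n)^{3/2}[v]. \tag{17}$$

Take $\delta=\exp(-s(\log n)^{1/4})$, where $s>0$ is a small constant. For large $n$, Lemma 6 places the spectrum of $QT_\delta Q$ on the range of $Q$ in an interval $[a,b]=[c/\kappa,C]$.

Let $\mathsf C_m$ be the Chebyshev polynomial of degree $m$. Define a polynomial $\pi_m$ by

$$1-t\pi_m(t)=\mathsf C_m\Big(\frac{b+a-2t}{b-a}\Big)\Big/\mathsf C_m\Big(\frac{b+a}{b-a}\Big).$$

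On $[a,b]$, the right-hand side has modulus at most $2e^{-2m\sqrt{a/b}}$. This is at most $\delta$ for some $m\le Cs(\log n)^{3/4}$. By the three-term recurrence, the absolute values of the coefficients of $\pi_m$ sum to at most $C^m$.

Set $g^\circ=\pi_m(QT_\delta)\theta$. The resolvent identity and the spectral theorem give

$$\|g-g^\circ\|_{\mathcal H}\le C(\kappa^2\sqrt\delta+\kappa\delta)|\theta|\le\eta_n|\theta|.$$

The $k$th Fourier component of $\theta$ lies in $\mathcal H_k$ and has $[\cdot]$-norm $n^{-1/2}|\hat\theta(k)|$. Applying (17) to each component, we obtain

$$[g^\circ]\le\big(C\delta^{-2}(\log n)^{3/2}\big)^m\,n^{-1/2}\sum_k|\hat\theta(k)|.$$

For large $n$, the first factor is at most $\exp(Cs^2\log n)$. We choose $s$ so that $Cs^2\le\varepsilon/2$. ∎

*The Stein Kernel.* Let $g=(PTP)^{-1}\theta$ and $v=Jg$. Then $v$ is a real, $E$-valued field in $H^1$. Since $\nabla W$ is bounded, the adjoint gradient $\nabla^*v=-\operatorname{div}v+\langle\nabla W,v\rangle$ belongs to $L_2$.

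For $\psi\in C_c^\infty(E)$, we have $\nabla\mathcal G\psi=(\mathcal G+PK)\nabla\psi$. Testing $PTg=\theta$ against $J^{-1}\nabla\psi$ therefore gives

$$\mathbb E[(\nabla^*v)\,\mathcal G\psi]=\mathbb E\langle\theta,\nabla\psi\rangle=\mathbb E[X\,\mathcal G\psi].$$

The kernel of $\mathcal G$ consists of the constants. By (F3), the functions $\mathcal G\psi$ are then dense among the centered functions. Hence $\nabla^*v=X$, and the hypothesis of (F4) holds with $\tau=\langle\theta,Jg\rangle$ and $\mathbb E\tau=\operatorname{Var}X$.

By Lemma 7, the Poincaré inequality, and (5),

$$\sqrt{\operatorname{Var}\tau}\le\|g-g^\circ\|_{\mathcal H}+C\sqrt\kappa\,[Jg^\circ]\le\eta_n+C\sqrt\kappa\,n^{-\varepsilon/2}.$$

Since $\operatorname{Var}X\ge c$, (F4) gives the theorem for the smoothed potential. Removing the smoothing costs $O(1/n)$. ∎

## Appendix C. Proof of Theorem 2

*Limit of the Prior.* Let $\xi$ be the sampled innovation of Section II-E, so that $\hat\xi(k)=\gamma_N\widehat{\mathrm L}_N(k)\hat f(k)$. If $h$ vanishes on $\mathcal N_{\rm L}$, then $\gamma_N\langle h,f\rangle=\langle\theta_h,\xi\rangle$, where $\theta_h\in E$ is given by

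$$\hat\theta_h(k)=\hat h(k)\,\frac{\widehat{\mathrm L}_N(k)}{|\widehat{\mathrm L}_N(k)|^2},\qquad k\notin Z.$$

For $k\notin Z$, put $a_N(k)=|\widehat{\mathrm L}_N(k)|^2/\mathbb E|\hat\xi(k)|^2$. By Theorem 1, this is comparable to $|\widehat{\mathrm L}_N(k)|^2$. Choose a diagonal subsequence along which $a_N(k)\to a(k)$ for all $k\notin Z$, and set $a=0$ on $Z$.

By shift invariance, $\operatorname{Var}\langle\theta_h,\xi\rangle=\sum|\hat h(k)|^2/a_N(k)$. Assumption 1.i) makes the tails of this sum uniformly small. Applying Theorem 1 to the frequency truncations of $h$ proves a). The same truncation shows that

$$\max_x|(\theta_h)_x|\to0. \tag{18}$$

*Removal of the Null Space.* Let $M'=M-\dim\mathcal N_{\rm L}$. After a rotation of $\mathbb R^M$, the functionals $h_1,\dots,h_{M'}$ vanish on $\mathcal N_{\rm L}$, and the others form a basis of its dual.

Under (4), the latter measurements have means $z_m$ and are independent of the component of $f$ outside $\mathcal N_{\rm L}$. The solution of (6) also fits them exactly. It therefore suffices to study $\langle h,\bar f_N\rangle$ for $h$ vanishing on $\mathcal N_{\rm L}$, keeping only the first $M'$ data, which we still call $z$. If $M'=0$, this quantity is zero by symmetry.

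*Mixture Formula.* Put $X=(\langle\theta_{h_m},\xi\rangle)_{m\le M'}$ and $Y=\langle\theta_h,\xi\rangle$. With the weights of Lemma 4, define

$$\Sigma=\operatorname{Cov}(X\mid w),\qquad b=\operatorname{Cov}(X,Y\mid w),\qquad R=\operatorname{Var}(Y\mid w).$$

Gaussian conditioning gives

$$\langle h,\bar f_N\rangle=\frac{\mathbb E\big[D_N\,b^T(\Sigma+\gamma_N^2I)^{-1}z\big]}{\mathbb E D_N}, \tag{19}$$

where

$$D_N=\det(\Sigma+\gamma_N^2I)^{-1/2}\exp\big(-\tfrac12\gamma_N^2z^T(\Sigma+\gamma_N^2I)^{-1}z\big).$$

Consider a fixed linear combination of $X$ and $Y$, with conditional variance $S$ and limiting variance $\sigma^2$. By a), $\mathbb Ee^{-t^2S/2}\to e^{-t^2\sigma^2/2}$ for every $t$. The values $t=1$ and $t=\sqrt2$ show that $e^{-S/2}\to e^{-\sigma^2/2}$ in $L_2$. By polarization, $\Sigma$ and $b$ converge in probability to

$$\Sigma_\infty=(\langle h_m,\varphi_{m'}\rangle)_{m,m'}\succ0,\qquad b_\infty=(\langle h,\varphi_m\rangle)_m.$$

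*Uniform Integrability.* Let $D=(\det\Sigma)^{-1/2}$. The density of $X$ is

$$p_X(y)=(2\pi)^{-M'/2}\,\mathbb E\big[De^{-y^T\Sigma^{-1}y/2}\big]. \tag{20}$$

By (F2), $\mathbb ED\le C$. Let $E_0=\{v\in E:X(v)=0\}$. By (9), reweighting the law of $w$ by $D/\mathbb ED$ gives the law of the weights for $\mu_{E_0}$. The moment bounds of Lemma 4 for $E_0$, combined with (8), yield

$$\mathbb E[DR^2]\le C|\theta_h|^4. \tag{21}$$

The Gram matrix of the $\theta_{h_m}$ has a positive-definite limit. By (18), the projector onto $E_0$ therefore has diagonal blocks at least $\rho I/2$ for large $N$.

Given $y$, choose $v\in E$ with $X(v)=y$ and $|v|\le C|y|$. Jensen's inequality and (12), applied to $E_0$, give

$$\frac{p_X(y)}{p_X(0)}=\int e^{W(\xi)-W(\xi+v)}\,d\mu_{E_0}(\xi)\ge e^{-C|y|^2}.$$

Insert this in (20) and let $y\to0$ along the coordinate axes. By Fatou's lemma,

$$\mathbb E[D\operatorname{tr}\Sigma^{-1}]\le C. \tag{22}$$

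Since $D^{2/M'}\le\operatorname{tr}\Sigma^{-1}$, the variables $D$ are uniformly integrable. Next, $D_N\le D$ and

$$|b^T(\Sigma+\gamma_N^2I)^{-1}z|\le|z|\,F,\qquad F=(R\operatorname{tr}\Sigma^{-1})^{1/2}.$$

We have $F^{4/3}\le R^2+\operatorname{tr}\Sigma^{-1}$, so $\mathbb E[DF^{4/3}]$ is bounded by (21) and (22). By Hölder's inequality, the variables $DF$ are uniformly integrable as well.

*Limit of the Mean.* We can now pass to the limit in (19) and obtain $b_\infty^T(\Sigma_\infty+\gamma^2I)^{-1}z$. This equals $\langle h,f_2\rangle$. Indeed, the normal equations of (6) give $f_2=\sum_{m\le M'}c_m\varphi_m+p$ with coefficient vector $(\Sigma_\infty+\gamma^2I)^{-1}z$.

Finally, $\mathbb ED_N$ has a positive limit. Hence (19), (21), and (22) give $|\langle h,\bar f_N\rangle|\le C|\theta_h|$, uniformly in $h$. By duality, $\|\mathrm L_N\bar f_N\|_{L_2}\le C$. The sequence $\bar f_N$ is thus bounded in $H^\alpha$, and its weak convergence implies convergence in $L_2$. ∎

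## Appendix D. Proof of Theorem 3

Identify $\mathcal H_k$ with $L_2(\mu_E;\mathbb C^r)$ through (16). In these coordinates, $T$ does not depend on $k$.

Decompose $u=\sum_\omega u_\omega$ orthogonally, where $u_\omega\circ\tau_x=\chi_\omega(x)u_\omega$. The corresponding field satisfies $\hat g(k+\omega)=u_\omega$. Therefore $\tilde P$ acts on $\mathcal H_k$ as

$$\tilde P_ku=\mathbb Eu+\sum_\omega\Pi_N(k+\omega)(u_\omega-\mathbb Eu_\omega).$$

Define Hermitian matrices $A_k$ by

$$p^*A_kp=\min\{\langle u,Tu\rangle:\ \tilde P_ku=u,\ \mathbb Eu=p\}. \tag{23}$$

Testing with $u=p$ gives $0\preceq A_k\preceq CI$. Invariance under complex conjugation shows that $A_0$ is real.

*Relation to the Covariance.* Fix $k\notin Z$. Let $p$ be a unit vector in the range of $\Pi_N(k)$, and put $\theta=n^{-1/2}\chi_kp$. The identity $\nabla^*v=X$ of Appendix B, extended to complex $\theta$, gives

$$\mathbb E|\hat\xi(k)|^2=\langle\theta,(PTP)^{-1}\theta\rangle_{\mathcal H}.$$

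The right-hand side is the maximum of $2\operatorname{Re}(p^*\mathbb Eu)-\langle u,Tu\rangle$ over all $u$ with $\tilde P_ku=u$ and $\mathbb Eu\in\mathbb Cp$. By (23), it equals $1/(p^*A_kp)$. Allowing for the smoothing, we get

$$a_N(k)=\widehat{\mathrm L}_N(k)^*A_k\widehat{\mathrm L}_N(k)+o(1). \tag{24}$$

*Independence of the Frequency.* Let $p\in\mathbb C^r$ be any unit vector, and let $u$ attain (23) at frequency $0$. Then $u=(\tilde P_0T\tilde P_0)^{-1}A_0p$, so $\|u\|_2\le C\kappa$.

Apply Lemma 7 with $\varepsilon=\beta/(2d)$. By construction, the approximation $g^\circ$ lies in $\mathcal H_0$. Let $u^\circ$ be its coordinate in (16). The Poincaré inequality, applied to the Fourier coefficients of $g^\circ$, gives

$$\|u^\circ_\omega-\mathbb Eu^\circ_\omega\|_2^2\le C\kappa[g^\circ]^2\le C\kappa n^{\varepsilon-1}$$

for every $\omega$. Using (7) along a fixed path from $0$ to $k$, we obtain

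$$\|(\tilde P_k-\tilde P_0)u^\circ\|_2^2\le C\kappa n^{\varepsilon-1}\sum_\omega\|\Pi_N(k+\omega)-\Pi_N(\omega)\|^2=O(\kappa n^{-\varepsilon}).$$

It follows that $\|\tilde P_ku-u\|_2=O(\eta_n)$. Since $\tilde P_ku$ is admissible in (23) at frequency $k$,

$$p^*A_kp\le p^*A_0p+O(\kappa\eta_n).$$

The same argument applies with $0$ and $k$ exchanged, so $A_k-A_0\to0$. By (24), any limit point $A$ of $A_0$ along the subsequence of Theorem 2 satisfies $a(k)=\widehat{\mathrm L}(k)^*A\widehat{\mathrm L}(k)$ for every $k$.

*Scalar Cases.* For $r=1$, the matrix $A$ is a scalar. In the symmetric case, the prior is invariant under signed permutations, so $a(\sigma k)=a(k)$. We may therefore replace $A$ by the average of the matrices $\sigma^TA\sigma$, which is scalar. When $\gamma=0$, the solution of (6) does not depend on this positive scalar. All subsequences thus have the same limit, and the whole sequence converges. ∎
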